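\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\Hodge}{\mathord{\mkern1mu *}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[On closed $G_2$-structures with harmonic Weyl tensor]
{On closed $\mathbf{G_2}$-structures with harmonic Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Cleyton and Ivanov that a
  closed $G_2$-structure on a compact $7$-manifold is parallel if its
  Weyl tensor is divergence-free. Under this hypothesis the squared
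  norm of the Ricci tensor is the divergence of an explicit vector
  field. The three identities needed to see this are obtained by
  differentiating the unit spinor of the structure. No characteristic
  class or auxiliary connection is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $G_2$-structure on a $7$-manifold $M$ is given by a three-form
$\omega$, the fundamental form, whose stabiliser at each point is the
compact group $G_2$. It determines a Riemannian metric $g$, a spin
structure and a unit spinor. Two of the classes of Fern\'andez and
Gray~\cite{FG} concern us here. The structure is \emph{closed} if
$d\omega=0$, and \emph{parallel} if $\nabla\omega=0$ for the
Levi-Civita connection $\nabla$. In the second case the holonomy of $g$
lies in $G_2$, and a compact $M$ is then called a \emph{Joyce space}.

Conditions on the curvature can force a closed structure to be
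parallel. Cleyton and Ivanov~\cite{CI1} and Bryant~\cite{Br} showed
that on a compact manifold the Einstein condition does so, and
Payne~\cite{P} extended this to complete metrics. The purpose of this
note is to simplify the proof of the following result of~\cite{CI1}.

\begin{main}
  Let $\omega$ be a closed $G_2$-structure on a compact $7$-manifold
  $M$. If the Weyl tensor of the induced metric satisfies $\delta W=0$,
  then $\omega$ is parallel, so that $M$ is a Joyce space.
\end{main}

Metrics with harmonic curvature, and in particular Einstein metrics,
have $\delta W=0$. Hence we get

\begin{co}
  A closed $G_2$-structure on a compact manifold is parallel if its
  metric has harmonic curvature or is Einstein.
\end{co}

Some global hypothesis is needed in the Main Theorem, as the
conformally flat examples of Ball~\cite{Ba} show.

The proof in~\cite{CI1} rests on an integral formula, obtained by a
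long comparison of the Pontrjagin forms of the Levi-Civita connection
and the canonical $G_2$-connection. Our tool is a pointwise identity.
Let $\rho$ be the Ricci tensor and $T=\frac12\delta\omega$ the torsion,
both viewed as endomorphisms, and let $\times$ be the cross product
defined by $\omega$. We show that if $d\omega=0$ and $\delta W=0$, then
\begin{equation}\label{key}
  \norm{\rho}^2=\Div\Bigl(\sum_j Te_j\times
  \bigl(\rho+\tfrac13T^2\bigr)e_j\Bigr),
\end{equation}
where $e_1,\dots,e_7$ is an orthonormal frame. So $\rho=0$ if $M$ is
compact, and then $T=0$ because the scalar curvature is $-\norm{T}^2$.

Both summands of this vector field have appeared before. Up to
constants they are the fields $K$ and $Y$ of~\cite[\S\S6--7]{CI1}, and
we treat the first as it is treated there. The second is dual to a
multiple of $(\delta\omega)^3$, the form to which Bryant~\cite{Br}
applied Stokes' theorem in the Einstein case. That its divergence is a
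multiple of $\inp{\rho}{T^2}$ is equivalent to a lemma of
Payne~\cite[Lemma~2.4]{P}, which goes back in another form
to~\cite[Corollary~7.6]{CI2}. Payne deduces the lemma from formulae of
Bryant and of Lotay and Wei~\cite{LW} for $d\delta\omega$, using the
$G_2$-decomposition of three-forms and a quartic identity
on~$\mathfrak g_2$.

We add two things. The first is the observation that the two
divergences combine to give~\eqref{key}, which makes the Pontrjagin
forms unnecessary. The second is a short derivation of both from the
Clifford relation and the Ricci identity for spinors. It uses none of
the results just mentioned, no $\star$-Ricci tensor, and no table of
contractions of $\omega$ with $\Hodge\omega$. The same argument gives
Theorem~\ref{gen}, which contains the more general
Theorem~7.1 of~\cite{CI1}.

\section{General properties of $G_2$-structures}

We fix notation and state the standard facts that we use. Manifolds
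have no boundary. Components refer to a local orthonormal frame
$e_1,\dots,e_7$, repeated indices are summed, and $\nabla_iB_{jk}$
means $(\nabla_{e_i}B)(e_j,e_k)$. Endomorphisms and two-tensors are
identified by $Be_j=B_{jk}e_k$, and $\inp{A}{B}=A_{jk}B_{jk}$.

Let $s$ be the scalar curvature and $S=\rho-\frac{s}{12}g$. In
dimension seven the second Bianchi identity gives
\begin{equation}\label{weyl}
  (\delta W)_{jil}=\tfrac45(\nabla_iS_{lj}-\nabla_lS_{ij}),
\end{equation}
see~\cite[Chapter~16]{Be}. Our sign for $\delta W$ is that
of~\cite{CI1}.

The real spinor bundle of a $G_2$-manifold has rank eight. Vectors act
on it skew-symmetrically, with $XY+YX=-2g(X,Y)$. For a suitable choice
of the sign of this action there is a unit spinor $\sigma$ such that
\begin{equation}\label{form}
  \omega(X,Y,Z)=\inp{XY\sigma}{Z\sigma},
\end{equation}
and $\mathfrak g_2\subset\mathfrak{so}(7)$ is the annihilator both of
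$\omega$ and of $\sigma$; see~\cite{FKMS,ACFH}. The map
$X\mapsto X\sigma$ is an isometry onto $\sigma^\perp$. As
in~\cite{ACFH}, we may therefore define an endomorphism $T$, the
\emph{torsion}, by
\begin{equation}\label{tors}
  \nabla_i\sigma=\tfrac12T_i\sigma,\qquad T_i:=Te_i=T_{ij}e_j.
\end{equation}
Finally, every spinor field satisfies the Ricci
identity~\cite[\S3.1]{Fr}
\begin{equation}\label{ricid}
  e_i(\nabla_i\nabla_j\sigma-\nabla_j\nabla_i\sigma)
  =\tfrac12\rho_{jl}\,e_l\sigma.
\end{equation}

\section{Closed $G_2$-structures}

It is classical that $d\omega=0$ exactly when $T$ takes values in
$\mathfrak g_2$~\cite{FG,Br,ACFH}. The reason is that
\eqref{form} and~\eqref{tors} give
$\nabla_i\omega=\pm T_i\hook\Hodge\omega$. Thus
$d\omega=\pm e_i\wedge(T_i\hook\Hodge\omega)$ is, up to sign, the
result of letting $T$ act on $\Hodge\omega$, whose annihilator in
$\mathfrak{gl}(7)$ is $\mathfrak g_2$.

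For the rest of the paper $\omega$ is closed. Then $T$ is
skew-symmetric and annihilates $\sigma$ and $\omega$:
\begin{gather}
  e_iT_i\sigma=0,\label{ann1}\\
  \omega(TX,Y,Z)=-\omega(X,TY,Z)-\omega(X,Y,TZ).\label{ann2}
\end{gather}
By~\eqref{ann1} we have $e_i\nabla_i\sigma=0$ and
$\omega_{ijk}T_{jk}=0$. Put
\[
  Q=-T^2,\qquad\text{so that}\qquad Q_{jl}=T_{jp}T_{lp}=T_{pj}T_{pl}.
\]
Applying~\eqref{ann2} twice to $\omega(T^2X,Y,Z)$ we find
\begin{equation}\label{square}
  2\,\omega(X,TY,TZ)=\omega(X,QY,Z)+\omega(X,Y,QZ)-\omega(QX,Y,Z).
\end{equation}
Moreover, for every vector $X$,
\begin{equation}\label{cliff}
  e_iXT_i\sigma=-2(TX)\sigma,\qquad e_iT_iX\sigma=4(TX)\sigma.
\end{equation}
The first equality follows from $e_iX=-Xe_i-2g(e_i,X)$
and~\eqref{ann1}. The second follows from the first and
$T_iX=-XT_i+2g(e_i,TX)$.

\section{Curvature of closed $G_2$-structures}

The next identities are known from tensor
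calculations~\cite{Br,CI1,LW}. With the spinor they take a few lines.

\begin{pro}
  A closed $G_2$-structure satisfies
  \begin{align}
    \nabla_i\omega_{ikl}&=-2T_{kl},\label{a}\\
    \omega_{ikl}\nabla_iT_{jk}&=\rho_{jl}-Q_{jl},\label{b}\\
    \omega_{jkl}\nabla_iT_{jk}&=2Q_{il}.\label{c}
  \end{align}
  In particular $\delta\omega=2T$ and $s=-\norm{T}^2$.
\end{pro}

\begin{proof}
  Differentiating~\eqref{form} and using~\eqref{cliff} we get
  \[
    2\nabla_i\omega_{ikl}
    =\inp{e_ie_kT_i\sigma}{e_l\sigma}-\inp{e_k\sigma}{e_ie_lT_i\sigma}
    =-2T_{kl}+2T_{lk},
  \]
  which is~\eqref{a}. The derivative of~\eqref{tors} is
  \begin{equation}\label{hess}
    2\nabla_i\nabla_j\sigma
    =(\nabla_iT_{jk})\,e_k\sigma+\tfrac12T_jT_i\sigma.
  \end{equation}
  Since $e_j\nabla_j\sigma=0$, we have $e_j\nabla_i\nabla_j\sigma=0$,
  and so~\eqref{ricid} reads
  $2e_i\nabla_i\nabla_j\sigma=\rho_{jl}e_l\sigma$. Now
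  multiply~\eqref{hess} on the left by $e_i$, respectively by $e_j$,
  and sum. By~\eqref{cliff} the results are
  \begin{align*}
    \rho_{jl}e_l\sigma
      &=(\nabla_iT_{jk})\,e_ie_k\sigma+Q_{jl}e_l\sigma,\\
    0 &=(\nabla_iT_{jk})\,e_je_k\sigma-2Q_{il}e_l\sigma.
  \end{align*}
  Their components along $e_l\sigma$ are \eqref{b} and~\eqref{c}. The
  traces of \eqref{b} and~\eqref{c} give
  $\norm{T}^2-s=\omega_{ijk}\nabla_iT_{jk}=2\norm{T}^2$.
\end{proof}

\section{A divergence formula on closed $G_2$-manifolds}

For a symmetric two-tensor $B$ let $V(B)=Te_j\times Be_j$, and let $w$
be the contraction of $\delta W$ with $\omega$. In components,
\[
  V(B)_i=\omega_{ikl}T_{jk}B_{jl},\qquad
  w_{jk}=(\delta W)_{jil}\,\omega_{ilk}.
\]

\begin{pro}
  Every closed $G_2$-structure satisfies
  \begin{equation}\label{div}
    \Div V\bigl(\rho-\tfrac13Q\bigr)
    =\norm{\rho}^2-\tfrac58\inp{w}{T}.
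  \end{equation}
\end{pro}

\begin{proof}
  By \eqref{a} and~\eqref{b} we have
  $\nabla_i(\omega_{ikl}T_{jk})=2Q_{jl}+(\rho_{jl}-Q_{jl})$. Hence
  \begin{equation}\label{divB}
    \Div V(B)=\inp{\rho+Q}{B}+\omega_{ikl}T_{jk}\nabla_iB_{jl}.
  \end{equation}

  First take $B=\rho$. As $\omega_{ikj}T_{jk}=0$, we may replace $\rho$
  by $S$ in the last term, and~\eqref{weyl} gives
  \begin{equation}\label{divrho}
    \Div V(\rho)=\norm{\rho}^2+\inp{\rho}{Q}-\tfrac58\inp{w}{T}.
  \end{equation}

  Next take $B=Q$. The product rule for $Q_{jl}=T_{jp}T_{lp}$ turns the
  last term of~\eqref{divB} into
  \[
    Q_{pk}\,\omega_{ilk}\nabla_iT_{pl}
    -\omega(e_i,T_j,T_p)\nabla_iT_{jp}.
  \]
  The first summand is $\inp{\rho-Q}{Q}$ by~\eqref{b}. For the second
  we use~\eqref{square}, followed by \eqref{b} and~\eqref{c}:
  \begin{align*}
    2\,\omega(e_i,T_j,T_p)\nabla_iT_{jp}
    &=\bigl(Q_{jl}\omega_{ilp}+Q_{pl}\omega_{ijl}
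      -Q_{il}\omega_{ljp}\bigr)\nabla_iT_{jp}\\
    &=\inp{Q-\rho}{Q}+\inp{Q-\rho}{Q}-2\norm{Q}^2
     =-2\inp{\rho}{Q}.
  \end{align*}
  Therefore
  \begin{equation}\label{divQ}
    \Div V(Q)=\inp{\rho+Q}{Q}+\inp{\rho-Q}{Q}+\inp{\rho}{Q}
    =3\inp{\rho}{Q}.
  \end{equation}
  Subtracting one third of~\eqref{divQ} from~\eqref{divrho}
  gives~\eqref{div}.
\end{proof}

\section{Proof of the Main Theorem}

The Main Theorem is a special case of the following result, since
$\delta W=0$ implies $w=0$.

\begin{thm}\label{gen}
  For a closed $G_2$-structure $\omega$ on a compact manifold $M$,
  \[
    \int_M\norm{\rho}^2\,d\mathrm{vol}
    =\frac58\int_M\inp{w}{T}\,d\mathrm{vol}.
  \]
  In particular, $\omega$ is parallel if the $\mathfrak g_2$-component
  of $w$ vanishes.
\end{thm}

\begin{proof}
  The formula is the integral of~\eqref{div}. If $w$ is orthogonal to
  $\mathfrak g_2$, then $\inp{w}{T}=0$ and so $\rho=0$. Hence
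  $\norm{T}^2=-s=0$. By~\eqref{tors} the spinor $\sigma$ is parallel,
  and by~\eqref{form} so is $\omega$.
\end{proof}

\begin{rem}
  The space $\Lambda^2_7$ is spanned by the forms $e_k\hook\omega$. The
  hypothesis of \cite[Theorem~7.1]{CI1}, that $\delta W$ has no
  component in $T^*M\otimes\Lambda^2_7$, therefore says precisely that
  $w=0$. So that theorem also follows from Theorem~\ref{gen}.
\end{rem}

\end{document}
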